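\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ibl}{\mathrm{ib}_{l}}
\newcommand{\ibr}{\mathrm{ib}_{r}}
\newcommand{\ApA}{\mathfrak{A}_p\mathfrak{A}}

\newtheorem*{againA}{Proposition \ref{prop_metabelian}}
\newtheorem*{againB}{Proposition \ref{prop_submetrizable}}
\newtheorem*{againC}{Proposition \ref{prop_pracompact}}
\newtheorem*{againD}{Proposition \ref{prop_positive}}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}

\title[Left and right narrowness in paratopological groups]{Left $\omega$-narrow paratopological groups that are not right $\omega$-narrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

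\begin{document}

\begin{abstract}
We answer a question of Guran (Problem 10 of \cite{BCGP}) by showing in ZFC that a left $\omega$-narrow Tychonoff paratopological group need not be right $\omega$-narrow. In fact, the left and right indices of narrowness of a zero-dimensional metabelian paratopological group can be any two infinite cardinals. We also give a submetrizable counterexample and a feebly compact Hausdorff one, and we determine the soluble varieties of groups in which the answer is positive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Guran \cite{guran} proved that the following conditions on a Hausdorff topological group $G$ are equivalent:

\begin{itemize}
  \item $G$ embeds in a product of second countable groups;
  \item for every neighborhood $U$ of the identity there is a countable $F \subset G$ with $G = FU$;
  \item for every neighborhood $U$ of the identity there is a countable $F \subset G$ with $G = UF$.
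\end{itemize}

The last two conditions are now called \emph{left} and \emph{right $\omega$-narrowness}; the terms \emph{$\omega$-bounded} and \emph{$\omega$-precompact} are also in use. Their equivalence is an immediate consequence of the continuity of inversion. In a paratopological group only multiplication is required to be continuous, and this argument is lost.

The two conditions still agree in several classes of paratopological groups. They agree when the sets $F$ can be taken finite and, more generally, when the group is \emph{saturated}, that is, when $U^{-1}$ has non-empty interior for every neighborhood $U$ of the identity. For this theory we refer to the papers of Ravsky \cite{ravsky1, ravsky2} and to the survey of Tkachenko \cite{tkachenko}.

Guran asked whether every right $\omega$-narrow paratopological group is left $\omega$-narrow. The question is Problem 10 in the list of Banakh, Choban, Guran and Protasov \cite{BCGP}. We know of no earlier answer, even without separation axioms.

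Here we show that the answer is negative, and that no inequality at all holds between the numbers of left and of right translates needed to cover a Tychonoff paratopological group (Theorem \ref{teo_main}). We then locate the failure more precisely. There are submetrizable counterexamples, but no first countable ones. There are feebly compact Hausdorff counterexamples, but no countably compact ones. A soluble variety contains a counterexample if and only if it is not nilpotent-by-(finite exponent) (Theorem \ref{teo_varieties}).

Our topologies are obtained by refining a Hausdorff group topology with submonoids. This is the method behind the cone topologies of Banakh and Ravsky \cite{banakh&ravsky}. A single submonoid that is invariant under conjugation cannot tell left from right, so we use families of submonoids that are only permuted by conjugation.

\subsection{Notation, terminology and basic facts}

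No separation axiom is assumed unless it is stated. Groups are written multiplicatively, with identity $1$. The character of a space $X$ is denoted by $\chi(X)$, and the cardinality of the continuum by $\mathfrak{c}$.

\begin{defin}
Let $G$ be a paratopological group. The \emph{left index of narrowness} $\ibl(G)$ is the least infinite cardinal $\kappa$ such that every neighborhood $U$ of $1$ satisfies $G = FU$ for some $F \subset G$ with $|F| \leq \kappa$. The \emph{right index of narrowness} $\ibr(G)$ is defined in the same way, with $UF$ in place of $FU$.
\end{defin}

Thus $G$ is left $\omega$-narrow exactly when $\ibl(G) = \omega$. The next proposition follows directly from the definition.

\begin{prop}\label{prop_indices}
Let $G$ and $H$ be paratopological groups.
\begin{enumerate}
  \item If $H$ is a continuous homomorphic image of $G$, then $\ibl(H) \leq \ibl(G)$ and $\ibr(H) \leq \ibr(G)$.
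  \item Each index of $G \times H$ is the maximum of the corresponding indices of $G$ and $H$.
  \item The opposite group $G^{\mathrm{op}}$, with the topology of $G$, is a paratopological group. It is algebraically isomorphic to $G$, and $\ibl(G^{\mathrm{op}}) = \ibr(G)$ and $\ibr(G^{\mathrm{op}}) = \ibl(G)$.
\end{enumerate}
\end{prop}

We will use the following special case of the usual Pontryagin conditions.

\begin{prop}\label{prop_monoids}
Let $\mathcal{U}$ be a non-empty family of submonoids of a group $G$ such that
\begin{enumerate}[label=(\alph*)]
  \item the intersection of any two members of $\mathcal{U}$ contains a member of $\mathcal{U}$, and
  \item for all $U \in \mathcal{U}$ and $g \in G$ there is $V \in \mathcal{U}$ with $g^{-1} V g \subset U$.
\end{enumerate}
Then the sets $gU$, for $g \in G$ and $U \in \mathcal{U}$, form a base of a topology that makes $G$ a paratopological group, and $\mathcal{U}$ is a base at $1$.

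Suppose also that $\tau$ is a Hausdorff group topology on $G$, that every $\tau$-neighborhood of $1$ contains a member of $\mathcal{U}$, and that every member of $\mathcal{U}$ is $\tau$-closed. Then the new topology is finer than $\tau$, Hausdorff and zero-dimensional. In particular, it is Tychonoff.
\end{prop}

\begin{proof}
If $x \in gU$, then $xU \subset gU$. Together with (a), this shows that the sets $gU$ form a base and that the sets $xU$ form a base at $x$. Given $g, h \in G$ and $U \in \mathcal{U}$, choose $V \in \mathcal{U}$ with $h^{-1} V h \subset U$. Then $(gV)(hU) \subset ghUU = ghU$, so multiplication is continuous.

Under the additional hypotheses, the new topology is finer than $\tau$. Each $gU$ is $\tau$-closed, and hence clopen in the new topology.
\end{proof}

A space is \emph{feebly compact} if every locally finite family of non-empty open sets is finite. It is \emph{sequentially pracompact} \cite{gutik&ravsky} if it has a dense subset $D$ such that every sequence in $D$ has a subsequence converging in the space. Sequentially pracompact spaces are feebly compact. A space is \emph{countably compact} if every countable open cover has a finite subcover.

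For a prime $p$, we write $\ApA$ for the variety of groups that have a normal Abelian subgroup of exponent dividing $p$ with Abelian quotient. Its members are metabelian. A group $G$ is \emph{nilpotent-by-(finite exponent)} if it has a nilpotent normal subgroup $N$ and there is $m \geq 1$ with $g^m \in N$ for all $g \in G$.

The following theorem of Groves \cite{groves} is needed only for Theorem \ref{teo_varieties}.

\begin{teo}\label{teo_groves}
If a soluble variety of groups contains $\ApA$ for no prime $p$, then all its members are nilpotent-by-(finite exponent).
\end{teo}

\section{Paratopological groups with different left and right indices}

The asymmetry behind our examples is easy to describe. Let a group $G$ act by automorphisms on a partially ordered set, fix a point $x$, and consider the submonoid $S = \{g \in G : g(x) \geq x\}$. Then
\[
g \in fS \iff f(x) \leq g(x), \qquad g \in Sf \iff g^{-1}(x) \leq f^{-1}(x).
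\]
So the number of left translates of $S$ needed to cover $G$ is the coinitiality of the orbit of $x$, while the number of right translates is its cofinality. These cardinals may differ. The difficulty is that a topology must also contain all finite intersections of conjugates of $S$, as well as enough sets to give the separation axioms, and that all these must have small covers on the left.

The next three propositions achieve this under different side conditions. They are proved in Sections 3, 4 and 5.

\begin{prop}\label{prop_metabelian}
For every prime $p$ and every uncountable cardinal $\lambda$ there is a zero-dimensional Hausdorff paratopological group $G \in \ApA$ with $\ibl(G) = \omega$ and $\ibr(G) = |G| = \lambda$.
\end{prop}

\begin{prop}\label{prop_submetrizable}
For every cardinal $\lambda$ with $\omega < \lambda \leq \mathfrak{c}$ there is a zero-dimensional Hausdorff paratopological group $G$ with $\ibl(G) = \omega$ and $\ibr(G) = \lambda$ whose topology is finer than a separable metrizable group topology.
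\end{prop}

\begin{prop}\label{prop_pracompact}
For every regular uncountable cardinal $\lambda$ there is a functionally Hausdorff, sequentially pracompact paratopological group $P$ with $\ibl(P) = \omega$ and $\ibr(P) = \lambda$.
\end{prop}

The fourth proposition, proved in Section 6, goes in the opposite direction. Its first two items are elementary, and we claim no novelty for them.

\begin{prop}\label{prop_positive}
Let $G$ be a paratopological group.
\begin{enumerate}[label=(\roman*)]
  \item $\ibr(G) \leq \ibl(G) \cdot \chi(G)$.
  \item If $G$ is left $\omega$-narrow, and is Baire or countably compact, then $G$ is right $\omega$-narrow.
  \item If $G$ is nilpotent-by-(finite exponent), then $\ibl(G) = \ibr(G)$.
\end{enumerate}
\end{prop}

Assuming these propositions for the moment, we derive the main results.

\begin{teo}\label{teo_main}
Let $\kappa$ and $\lambda$ be infinite cardinals and let $p$ be a prime. There is a zero-dimensional Hausdorff paratopological group $G \in \ApA$ such that
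\[
\ibl(G) = \kappa, \qquad \ibr(G) = \lambda, \qquad |G| = \max\{\kappa, \lambda\}.
\]
\end{teo}

\begin{proof}
By Proposition \ref{prop_indices} (3), we may assume that $\kappa \leq \lambda$. Let $A$ be a discrete Abelian group of exponent $p$ and cardinality $\kappa$. Both indices of $A$ equal $\kappa$, so $A$ is as required when $\kappa = \lambda$.

If $\kappa < \lambda$, let $G_\lambda$ be the group given by Proposition \ref{prop_metabelian}. Then $A \times G_\lambda$ belongs to $\ApA$, is zero-dimensional and Hausdorff, and has cardinality $\lambda$. By Proposition \ref{prop_indices} (2), its left index is $\kappa$ and its right index is $\lambda$.
\end{proof}

Taking $\kappa = \omega_1$ and $\lambda = \omega$, we obtain the answer to Guran's question.

\begin{cor}
There is a Tychonoff metabelian paratopological group of cardinality $\omega_1$ that is right $\omega$-narrow and not left $\omega$-narrow.
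\end{cor}

\begin{teo}\label{teo_varieties}
For a soluble variety of groups $\mathfrak{V}$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
  \item $\ibl(G) = \ibr(G)$ for every paratopological group $G \in \mathfrak{V}$;
  \item every left $\omega$-narrow Tychonoff paratopological group in $\mathfrak{V}$ is right $\omega$-narrow;
  \item $\mathfrak{V}$ contains $\ApA$ for no prime $p$;
  \item every group in $\mathfrak{V}$ is nilpotent-by-(finite exponent).
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (a) implies (b). Proposition \ref{prop_metabelian} shows that (b) implies (c), and Theorem \ref{teo_groves} shows that (c) implies (d). Finally, (d) implies (a) by Proposition \ref{prop_positive} (iii).
\end{proof}

Proposition \ref{prop_positive} also limits how far the three examples can be improved. None of them can be first countable, by item (i). In Proposition \ref{prop_submetrizable} the bound $\lambda \leq \mathfrak{c}$ is necessary, since a separable metrizable space has at most $\mathfrak{c}$ points. By item (ii), the group in Proposition \ref{prop_pracompact} cannot be countably compact. It cannot be regular either, because regular feebly compact spaces are Baire.

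\section{Proof of Proposition \ref{prop_metabelian}}

We start from the lamplighter group $\mathbb{Z}_p \wr \mathbb{Z}$. Let $R = \mathbb{F}_p[X, X^{-1}]$, and let $H$ be the set $\mathbb{Z} \times R$ with the product
\[
(k, b)(l, c) = (k + l,\ b + X^k c).
\]
The group $H$ is countable. It belongs to $\ApA$, as witnessed by the subgroup $\{0\} \times R$. Put $t = (1, 0)$ and $h_0 = (0, X^{-1})$. For $m \in \mathbb{Z}$, put
\[
S_m = \{(k, b) \in H : k \geq 0 \text{ and } b \in X^m \mathbb{F}_p[X]\}.
\]

\begin{lem}\label{lem_lamplighter}
Each $S_m$ is a submonoid of $H$, and $S_{m+1} \subset S_m$. Moreover,
\begin{enumerate}
  \item $t^n S_m t^{-n} = S_{m+n}$ for all $m, n \in \mathbb{Z}$;
  \item for all $h \in H$ and $m \in \mathbb{Z}$, we have $t^n h \in S_m$ for all sufficiently large $n$;
  \item $h_0 t^n \notin S_0$ for all $n \in \mathbb{Z}$.
\end{enumerate}
\end{lem}

\begin{proof}
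The sets $X^m \mathbb{F}_p[X]$ are additive subgroups of $R$. They decrease as $m$ increases, and each is closed under multiplication by $X^k$ for $k \geq 0$. This gives the first sentence. The three items follow, in order, from the identities
\[
t^n (k, b) t^{-n} = (k, X^n b), \qquad t^n (k, b) = (k + n, X^n b), \qquad h_0 t^n = (n, X^{-1}). \qedhere
\]
\end{proof}

\begin{againA}
For every prime $p$ and every uncountable cardinal $\lambda$ there is a zero-dimensional Hausdorff paratopological group $G \in \ApA$ with $\ibl(G) = \omega$ and $\ibr(G) = |G| = \lambda$.
\end{againA}

\begin{proof}
Let $G$ consist of all $g \in H^{\lambda}$ for which there is $n \in \mathbb{Z}$ such that the set
\[
E(g) = \{\xi < \lambda : g(\xi) \neq t^n\}
\]
is finite. Such an $n$ is unique. The set $G$ is a subgroup of $H^\lambda$, so $G \in \ApA$. It has cardinality $\lambda$.

For a finite set $K \subset \lambda$ and $m \in \omega$, let
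\[
U(K, m) = \{u \in G : u(\xi) = 1 \text{ for all } \xi \in K \text{ and } u(\xi) \in S_m \text{ for all } \xi < \lambda\}.
\]

\emph{The topology.} The sets $U(K, m)$ are submonoids, and they satisfy condition (a) of Proposition \ref{prop_monoids}. To check (b), let $g \in G$ be equal to $t^n$ outside $E(g)$, and let $u \in U(K \cup E(g), m + |n|)$. For $\xi \in K \cup E(g)$, we have $(g^{-1} u g)(\xi) = 1$. For every other $\xi$, Lemma \ref{lem_lamplighter} (1) gives
\[
(g^{-1} u g)(\xi) \in t^{-n} S_{m + |n|}\, t^n = S_{m + |n| - n} \subset S_m.
\]
Hence $g^{-1} u g \in U(K, m)$.

Let $\tau$ be the topology that $G$ inherits from the product $H^\lambda$, where $H$ is discrete. Every $\tau$-neighborhood of $1$ contains some $U(K, 0)$. Each $U(K, m)$ is $\tau$-closed, because it is defined by conditions on single coordinates. By Proposition \ref{prop_monoids}, the sets $U(K, m)$ make $G$ a zero-dimensional Hausdorff paratopological group.

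\emph{The left index.} Fix $K$ and $m$. Let $F$ be the set of all $f \in G$ with $E(f) \subset K$. This set is countable.

Let $g \in G$. Since $g$ takes finitely many values, Lemma \ref{lem_lamplighter} (2) gives one $n$ such that $t^n g(\xi) \in S_m$ for all $\xi < \lambda$. Let $f \in F$ be equal to $g$ on $K$ and to $t^{-n}$ outside $K$. Then $f^{-1} g \in U(K, m)$. Therefore $G = F\, U(K, m)$, and $\ibl(G) = \omega$.

\emph{The right index.} Let $F \subset G$ have cardinality less than $\lambda$. As $\lambda$ is uncountable, there is $\xi < \lambda$ that lies in no $E(f)$ with $f \in F$. Let $g \in G$ be equal to $h_0$ at $\xi$ and to $1$ elsewhere. For each $f \in F$, the element $(g f^{-1})(\xi)$ has the form $h_0 t^n$, so it is not in $S_0$ by Lemma \ref{lem_lamplighter} (3). Thus $g \notin U(\emptyset, 0)\, F$. It follows that $\lambda \leq \ibr(G) \leq |G| = \lambda$.
\end{proof}

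\section{Proof of Proposition \ref{prop_submetrizable}}

Fix $\lambda$ with $\omega < \lambda \leq \mathfrak{c}$. Let $\Omega = \omega \times \omega$, and let $D_n = \{0, \ldots, n\} \times \omega$ for $n \in \omega$. Fix infinite sets $C_\alpha \subset D_0$, for $\alpha < \lambda$, any two of which have finite intersection.

Let $\mathcal{A}_0$ be the family of sets obtained from $D_0$ by removing finitely many points and finitely many of the sets $C_\alpha$. Then $|\mathcal{A}_0| \leq \lambda$. Define
\[
\mathcal{A} = \{A \subset \Omega : B \subset A \subset D_n \text{ for some } B \in \mathcal{A}_0 \text{ and } n \in \omega\}.
\]
The family $\mathcal{A}$ contains every $D_n$. It is closed under finite unions, finite intersections and removal of finite sets.

\begin{lem}\label{lem_family}
\begin{enumerate}
  \item Every $A \in \mathcal{A}$ has a subset $C \in \mathcal{A}$ such that $A \setminus C$ is infinite.
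  \item If $\mathcal{B} \subset \mathcal{A}$ and $|\mathcal{B}| < \lambda$, then some member of $\mathcal{A}$ contains no member of $\mathcal{B}$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $A \in \mathcal{A}$, the set $C_\alpha \setminus A$ is finite for all but finitely many $\alpha$. For (1), choose such an $\alpha$ and let $C = A \setminus C_\alpha$. For (2), since $\lambda$ is uncountable, we can choose one $\alpha$ such that $C_\alpha \setminus B$ is finite for all $B \in \mathcal{B}$. Then $D_0 \setminus C_\alpha$ is as required.
\end{proof}

Let $G$ be the set of all permutations of $\Omega$ that are the identity outside some $D_n$ and are also the identity on some member of $\mathcal{A}$. This is a group. If $g \in G$ is the identity on $C \in \mathcal{A}$, and $A \in \mathcal{A}$, then $g[A]$ contains $A \cap C$ and is contained in some $D_n$. Hence $g[A] \in \mathcal{A}$.

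\begin{lem}\label{lem_squeeze}
Let $A, B \in \mathcal{A}$, and let $s$ be an injection from a finite subset of $\Omega$ into $\Omega$. There is $h \in G$ that extends $s$ and satisfies $h[A \setminus \dom s] \subset B$.
\end{lem}

\begin{proof}
Let $B' = B \setminus (\dom s \cup \ran s)$. By Lemma \ref{lem_family} (1), there is $C \in \mathcal{A}$ with $C \subset B'$ and $B' \setminus C$ infinite. Define $h$ on $\dom s \cup C \cup A$ as follows. It equals $s$ on $\dom s$, it is the identity on $C$, and it maps $A \setminus (C \cup \dom s)$ injectively into $B' \setminus C$. The three parts have disjoint domains and disjoint ranges, so $h$ is injective.

The domain and the range of $h$ lie in some $D_n$, so both have infinite complement in $D_{n+1}$. Extend $h$ to a permutation of $D_{n+1}$, and then by the identity to $\Omega$.
\end{proof}

\begin{againB}
For every cardinal $\lambda$ with $\omega < \lambda \leq \mathfrak{c}$ there is a zero-dimensional Hausdorff paratopological group $G$ with $\ibl(G) = \omega$ and $\ibr(G) = \lambda$ whose topology is finer than a separable metrizable group topology.
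\end{againB}

\begin{proof}
We use the group $G$ defined above. For a finite set $K \subset \Omega$ and a finite non-empty family $\mathcal{E} \subset \mathcal{A}$, let
\[
U(K, \mathcal{E}) = \{u \in G : u(x) = x \text{ for all } x \in K \text{ and } u[A] \subset A \text{ for all } A \in \mathcal{E}\}.
\]

\emph{The topology.} These sets are submonoids, their family is closed under finite intersections, and
\[
g^{-1}\, U(g[K], \{g[A] : A \in \mathcal{E}\})\, g = U(K, \mathcal{E}).
\]
Let $\tau$ be the topology of pointwise convergence on $G$, where $\Omega$ is discrete. It is a separable metrizable group topology. Each $U(K, \mathcal{E})$ is $\tau$-closed, and every $\tau$-neighborhood of $1$ contains one of these sets. So Proposition \ref{prop_monoids} gives a zero-dimensional Hausdorff topology finer than $\tau$.

Fix $U = U(K, \mathcal{E})$, and put $A^{*} = \bigcup \mathcal{E}$ and $A_{*} = \bigcap \mathcal{E}$. Both sets belong to $\mathcal{A}$. We will use the following observation twice:
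\begin{equation}\label{eq_test}
\text{if } u \in G \text{ is the identity on } K \text{ and } u[A^{*} \setminus K] \subset A_{*}, \text{ then } u \in U.
\end{equation}

\emph{The left index.} For each finite partial injection $s$ of $\Omega$ and each $n \in \omega$, Lemma \ref{lem_squeeze} gives $h_{s,n} \in G$ that extends $s$ and maps $D_n \setminus \dom s$ into $A_{*}$. There are countably many such pairs $(s, n)$.

Given $g \in G$, let $s$ be the inverse of $g|_K$, and choose $n$ with $g[A^{*}] \subset D_n$. Then $h_{s,n}\, g \in U$ by \eqref{eq_test}, so $g \in h_{s,n}^{-1} U$. Hence $\ibl(G) = \omega$.

\emph{The right index.} For each injection $s : K \to \Omega$ and each $B \in \mathcal{A}_0$, Lemma \ref{lem_squeeze} gives $k_{s,B} \in G$ that extends $s$ and maps $A^{*} \setminus K$ into $B$. There are at most $\lambda$ such pairs $(s, B)$.

Given $g \in G$, let $s = g^{-1}|_K$, and choose $B \in \mathcal{A}_0$ with $B \subset g^{-1}[A_{*}]$. Then $g\, k_{s,B} \in U$ by \eqref{eq_test}, so $g \in U k_{s,B}^{-1}$. Hence $\ibr(G) \leq \lambda$.

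For the reverse inequality, let $F \subset G$ with $|F| < \lambda$. By Lemma \ref{lem_family} (2), some $B \in \mathcal{A}$ contains none of the sets $f^{-1}[D_0]$ with $f \in F$. By Lemma \ref{lem_squeeze}, there is $g \in G$ with $g^{-1}[D_0] \subset B$. If $g f^{-1} \in U(\emptyset, \{D_0\})$ for some $f \in F$, then
\[
f^{-1}[D_0] \subset g^{-1}[D_0] \subset B,
\]
which is impossible. So $g \notin U(\emptyset, \{D_0\})\, F$, and $\ibr(G) \geq \lambda$.
\end{proof}

\section{Proof of Proposition \ref{prop_pracompact}}

Fix a regular uncountable cardinal $\lambda$. We first build a paratopological group $\Gamma$ that has the required indices but is not Hausdorff. We then lift its topology to a subgroup of a compact group.

Order the field $\mathbb{Q}(X_\alpha : \alpha < \lambda)$ so that each $X_\alpha$ exceeds all elements of $\mathbb{Q}(X_\beta : \beta < \alpha)$. Let $L$ be the set of those elements of the field that exceed $-n$ for some $n \in \omega$. The sequence $(-n : n \in \omega)$ is coinitial in $L$. The increasing sequence $(X_\alpha : \alpha < \lambda)$ is cofinal in $L$, so every subset of $L$ of size less than $\lambda$ has a strict upper bound in $L$.

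Let $\Gamma^{+}$ be the set of order automorphisms $g$ of $L$ with $g(x) \geq x$ for all $x \in L$. Let $\Gamma$ be the group generated by $\Gamma^{+}$. For $a \leq b$ in $L$, the formula
\[
g(x) = \begin{cases}
x & \text{if } x \leq a - 1, \\
x + (x - a + 1)(b - a) & \text{if } a - 1 \leq x \leq a, \\
x + b - a & \text{if } x \geq a
\end{cases}
\]
defines an element of $\Gamma^{+}$ with $g(a) = b$. In particular, $\Gamma$ acts transitively on $L$.

For a finite non-empty set $A \subset L$, put
\[
V_A = \{g \in \Gamma : g(x) \geq x \text{ for all } x \in A\}.
\]
Each $V_A$ is a submonoid that contains $\Gamma^{+}$. Moreover, $V_A \cap V_B = V_{A \cup B}$ and $g^{-1} V_{g[A]}\, g = V_A$. We give $\Gamma$ the topology provided by Proposition \ref{prop_monoids}.

\begin{lem}\label{lem_gamma}
The set $\Gamma^{+}$ is dense in $\Gamma$. Moreover, $\ibl(\Gamma) = \omega$ and $\ibr(\Gamma) = \lambda$.
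\end{lem}

\begin{proof}
Fix $A$, and let $a = \min A$ and $b = \max A$. Let $h \in \Gamma$.

Choose $g \in \Gamma^{+}$ with $g(a) \geq h(b)$. Then $g(x) \geq h(x)$ for all $x \in A$, so $g \in h V_A$. This proves density.

For each $n \in \omega$, choose $f_n \in \Gamma$ with $f_n(b) = -n$, independently of $h$. If $-n \leq h(a)$, then $f_n(x) \leq h(x)$ for all $x \in A$, so $h \in f_n V_A$. Thus $\ibl(\Gamma) = \omega$.

For each $\alpha < \lambda$, choose $k_\alpha \in \Gamma$ with $k_\alpha(a) = X_\alpha$, independently of $h$. If $X_\alpha \geq h^{-1}(b)$, then $h k_\alpha(x) \geq b \geq x$ for all $x \in A$, so $h \in V_A k_\alpha^{-1}$. Thus $\ibr(\Gamma) \leq \lambda$.

Finally, let $F \subset \Gamma$ with $|F| < \lambda$. Choose $c \in L$ greater than $f^{-1}(0)$ for all $f \in F$, and choose $g \in \Gamma$ with $g(c) = 0$. Then $g f^{-1}(0) < 0$ for all $f \in F$, so $g \notin V_{\{0\}} F$. Thus $\ibr(\Gamma) \geq \lambda$.
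\end{proof}

Let $\Phi$ be the free group with basis $\{x_g : g \in \Gamma^{+}\}$. Let $\rho : \Phi \to \Gamma$ be the epimorphism with $\rho(x_g) = g$. We embed $\Phi$ in a compact group, one coordinate at a time, so that every injective sequence of generators converges to $1$. This is the standard construction of a free profinite group on a set converging to $1$ (see \cite{ribes&zalesskii}), with each coordinate repeated $\omega_1$ times.

\begin{lem}\label{lem_compact}
There are a profinite group $K$, a dense sequentially compact normal subgroup $\Sigma$ of $K$ and a monomorphism $\varphi : \Phi \to K$ such that
\begin{enumerate}
  \item $\varphi[\Phi] \cap \Sigma = \{1\}$;
  \item if $g_n$, for $n \in \omega$, are distinct elements of $\Gamma^{+}$, then $\varphi(x_{g_n})$ converges to $1$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w \in \Phi \setminus \{1\}$. Free groups are residually finite, so there is a homomorphism $q_w$ from $\Phi$ to a finite group $Q_w$ with $q_w(w) \neq 1$. We may assume that $q_w$ sends to $1$ every generator that does not occur in $w$. Put
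\[
K = \prod_{(w, \alpha) \in (\Phi \setminus \{1\}) \times \omega_1} Q_w, \qquad \varphi(v)(w, \alpha) = q_w(v).
\]
Let $\Sigma$ be the subgroup of elements of $K$ with countable support. It is dense and normal. It is sequentially compact, because each of its countable subsets lies in a compact metrizable subproduct contained in $\Sigma$.

If $v \neq 1$, then $\varphi(v)$ differs from $1$ at all the coordinates $(v, \alpha)$. This shows that $\varphi$ is injective and that (1) holds. Item (2) holds because each $q_w$ sends all but finitely many generators to $1$.
\end{proof}

\begin{againC}
For every regular uncountable cardinal $\lambda$ there is a functionally Hausdorff, sequentially pracompact paratopological group $P$ with $\ibl(P) = \omega$ and $\ibr(P) = \lambda$.
\end{againC}

\begin{proof}
Let $P = \Sigma\, \varphi[\Phi]$, a subgroup of $K$. By Lemma \ref{lem_compact} (1), the formula $\pi(\sigma \varphi(v)) = \rho(v)$, for $\sigma \in \Sigma$ and $v \in \Phi$, defines an epimorphism $\pi : P \to \Gamma$ that is trivial on $\Sigma$.

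Give $P$ the topology induced by the monomorphism $y \mapsto (y, \pi(y))$ into $K \times \Gamma$. Then $P$ is a paratopological group and $\pi$ is continuous. The topology is finer than the one inherited from $K$, so it is functionally Hausdorff. A base at $1$ consists of the sets
\[
W(N, A) = N \cap \pi^{-1}[V_A],
\]
where $N$ is an open normal subgroup of $K$ and $A \subset L$ is finite and non-empty.

\emph{The indices.} Fix $N$ and $A$. Since $\Sigma$ is dense in $K$, there is a finite set $E \subset \Sigma$ that meets every coset of $N$. For each $f \in \Gamma$, fix $\tilde{f} \in P$ with $\pi(\tilde{f}) = f$.

Given $y \in P$ and $f \in \Gamma$, choose $e \in E$ with $e \tilde{f} N = y N$. We have $\pi(e \tilde{f}) = f$, and $N$ is normal. Therefore
\[
\pi(y) \in f V_A \implies y \in e \tilde{f}\, W(N, A), \qquad \pi(y) \in V_A f \implies y \in W(N, A)\, e \tilde{f}.
\]
So neither index of $P$ exceeds the corresponding index of $\Gamma$. The reverse inequalities follow from Proposition \ref{prop_indices} (1). By Lemma \ref{lem_gamma}, $\ibl(P) = \omega$ and $\ibr(P) = \lambda$.

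\emph{Sequential pracompactness.} Let
\[
D = \{\sigma \varphi(x_g) : \sigma \in \Sigma,\ g \in \Gamma^{+}\}.
\]
Consider a basic open set $y W(N, A)$. By Lemma \ref{lem_gamma}, there is $g \in \Gamma^{+} \cap \pi(y) V_A$. Since $\Sigma$ is dense in $K$, there is $\sigma \in \Sigma$ with $\sigma \varphi(x_g) \in y N$. Then $\sigma \varphi(x_g) \in y W(N, A)$. Hence $D$ is dense in $P$.

Now let $(\sigma_n \varphi(x_{g_n}) : n \in \omega)$ be a sequence in $D$. Passing to a subsequence, we may assume that $\sigma_n$ converges in $K$ to some $\sigma \in \Sigma$, and that the sequence $(g_n)$ is constant or injective. Since $\pi$ is trivial on $\Sigma$, the sequence $(\sigma_n)$ converges to $\sigma$ in $P$ as well.

If $(g_n)$ is injective, then $\varphi(x_{g_n})$ converges to $1$ in $K$, by Lemma \ref{lem_compact} (2). Also, $\pi(\varphi(x_{g_n})) = g_n$ lies in every $V_A$. So $\varphi(x_{g_n})$ converges to $1$ in $P$. If $(g_n)$ is constant, then so is $(\varphi(x_{g_n}))$. In both cases $(\sigma_n \varphi(x_{g_n}))$ converges in $P$, by the continuity of multiplication.
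\end{proof}

\section{Proof of Proposition \ref{prop_positive}}

Item (iii) rests on two lemmas.

\begin{lem}\label{lem_nilpotent}
If $N$ is a nilpotent paratopological group, then $\ibr(N) \leq \ibl(N)$.
\end{lem}

\begin{proof}
Let $\kappa = \ibl(N)$, and let $\{1\} = Z_0 \subset Z_1 \subset \cdots \subset Z_c = N$ be the upper central series. We prove by induction on $i$ that, for every neighborhood $U$ of $1$, there is $F \subset N$ with $|F| \leq \kappa$ and $Z_i \subset UF$. The case $i = 0$ is trivial.

Assume the statement for $i$. Given $U$, choose a neighborhood $V$ of $1$ with $V^2 \subset U$. Choose sets $F_1$ and $F_2$ of size at most $\kappa$ with $N = F_1 V$ and $Z_i \subset V F_2$.

Let $z \in Z_{i+1}$, and write $z = fv$ with $f \in F_1$ and $v \in V$. Then $vf = f^{-1} z f$, which is congruent to $z$ modulo the normal subgroup $Z_i$. Hence
\[
z \in v f Z_i = v Z_i f \subset V V F_2 F_1 \subset U F_2 F_1. \qedhere
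\]
\end{proof}

\begin{lem}\label{lem_exponent}
Let $N$ be a subgroup of a paratopological group $G$, and let $m \geq 1$ be such that $g^m \in N$ for all $g \in G$. Then
\[
\ibl(N) \leq \ibl(G) \qquad \text{and} \qquad \ibr(G) \leq \max\{\ibl(G), \ibr(N)\}.
\]
\end{lem}

\begin{proof}
Given a neighborhood $U$ of $1$ in $G$, choose a neighborhood $V$ of $1$ with $V^m \subset U$. Choose $F \subset G$ with $G = FV$ and $|F| \leq \ibl(G)$.

For each $f \in F$ such that $fV$ meets $N$, fix $v_f \in V$ with $f v_f \in N$, and put
\[
y_f = f v_f^{1-m} = (f v_f)\, v_f^{-m} \in N.
\]
If $z \in N$, write $z = fv$ with $f \in F$ and $v \in V$. Then $y_f^{-1} z = v_f^{m-1} v$, and this element lies in $N \cap V^m \subset N \cap U$. So the sets $y_f (N \cap U)$ cover $N$. This proves the first inequality.

For the second, choose $F' \subset N$ with $N \subset V F'$ and $|F'| \leq \ibr(N)$. Given $g \in G$, write $g^{-1} = fv$ with $f \in F$ and $v \in V$. Since $v^{-m} \in N$, we obtain
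\[
g = v^{m-1}\, v^{-m} f^{-1} \in V^m F' F^{-1} \subset U F' F^{-1}. \qedhere
\]
\end{proof}

\begin{againD}
Let $G$ be a paratopological group.
\begin{enumerate}[label=(\roman*)]
  \item $\ibr(G) \leq \ibl(G) \cdot \chi(G)$.
  \item If $G$ is left $\omega$-narrow, and is Baire or countably compact, then $G$ is right $\omega$-narrow.
  \item If $G$ is nilpotent-by-(finite exponent), then $\ibl(G) = \ibr(G)$.
\end{enumerate}
\end{againD}

\begin{proof}
(i) Let $\mathcal{V}$ be a base at $1$ of size $\chi(G)$. For each $V \in \mathcal{V}$, choose $F_V$ with $G = F_V V$ and $|F_V| \leq \ibl(G)$. Let $U$ be a neighborhood of $1$ and let $g \in G$. Conjugations are continuous, so there is $V \in \mathcal{V}$ with $g V g^{-1} \subset U$. Write $g = fv$ with $f \in F_V$ and $v \in V$. Then $g f^{-1} = g v g^{-1} \in U$. Hence $G = U \bigcup_{V \in \mathcal{V}} F_V$.

(ii) Given a neighborhood $U$ of $1$, choose an open neighborhood $V$ of $1$ with $V^2 \subset U$, and a countable set $F$ with $G = FV$. If $G$ is countably compact, we may take $F$ finite. Taking inverses gives $G = V^{-1} F^{-1}$. Under either hypothesis, it follows that $V^{-1}$ is not nowhere dense.

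If $x \in \overline{V^{-1}}$, then $xV$ meets $V^{-1}$, so $x \in V^{-1} V^{-1} \subset U^{-1}$. Thus $U^{-1}$ has non-empty interior. Choose $x \in G$ and a neighborhood $W$ of $1$ with $Wx \subset U^{-1}$, and a countable set $F'$ with $G = F' W$. Then $G = F' W x \subset F' U^{-1}$, and so $G = U (F')^{-1}$.

(iii) Let $N$ be a nilpotent normal subgroup of $G$ such that $G/N$ has finite exponent. Lemmas \ref{lem_nilpotent} and \ref{lem_exponent} give $\ibr(N) \leq \ibl(N) \leq \ibl(G)$. The second inequality of Lemma \ref{lem_exponent} then gives $\ibr(G) \leq \ibl(G)$. The same argument applied to $G^{\mathrm{op}}$ gives $\ibl(G) \leq \ibr(G)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCGP} T. Banakh, M. Choban, I. Guran and I. Protasov, \emph{Some open problems in topological algebra}, arXiv:1202.1619 (2012).

\bibitem{banakh&ravsky} T. Banakh and A. Ravsky, \emph{On feebly compact paratopological groups}, Topology Appl. \textbf{284} (2020), 107363.

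\bibitem{groves} J. R. J. Groves, \emph{Varieties of soluble groups and a dichotomy of P. Hall}, Bull. Austral. Math. Soc. \textbf{5} (1971), 391--410.

\bibitem{guran} I. I. Guran, \emph{On topological groups close to being Lindel\"of}, Soviet Math. Dokl. \textbf{23} (1981), 173--175.

\bibitem{gutik&ravsky} O. Gutik and A. Ravsky, \emph{On old and new classes of feebly compact spaces}, Visnyk Lviv Univ. Ser. Mech. Math. \textbf{85} (2018), 48--59.

\bibitem{ravsky1} O. V. Ravsky, \emph{Paratopological groups I}, Mat. Stud. \textbf{16} (2001), 37--48.

\bibitem{ravsky2} O. V. Ravsky, \emph{Paratopological groups II}, Mat. Stud. \textbf{17} (2002), 93--101.

\bibitem{ribes&zalesskii} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, second edition, Springer, Berlin, 2010.

\bibitem{tkachenko} M. Tkachenko, \emph{Paratopological and semitopological groups versus topological groups}, in: Recent Progress in General Topology III, Atlantis Press, Paris, 2014, 825--882.

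\end{thebibliography}

\end{document}
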